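\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1:}}

\title{A Simpler Parallel Batch-Dynamic Algorithm for Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghaffari and Koo showed how to maintain a $(2k-1)$-spanner of expected size $O(n^{1+1/k}\log n)$ under batches of edge insertions and deletions, with $O(k\log^2 n)$ amortized work per edge and $O(k\log^2 n)$ depth per batch. We give a short, self-contained proof of their theorem, with better bounds:
\begin{itemize}
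\item The algorithm keeps one label per vertex and answers a batch of deletions with $k$ rounds of Bellman--Ford relaxation. The same rounds perform the initialization.
\item One probabilistic estimate bounds both the size of the spanner and the number of label changes. The latter is $O(\log n)$ per vertex in expectation, over all deletions.
\item The amortized work drops to $O(\log^2 n)$ and the depth to $O(k\log n)$.
\end{itemize}
\end{abstract}

\section{Introduction}
A spanner is a sparse subgraph that approximates all distances of a graph. Ghaffari and Koo~\cite{GK25} gave the first parallel algorithm that maintains one while edges are inserted and deleted in batches. Their proof develops a parallel Even--Shiloach tree, equips it with searchable priority lists, and runs a second process on top of it to keep a random clustering up to date. We show that plain relaxation can replace these components, once the stability of the clustering is analyzed more sharply. We first fix the model and describe earlier work, and then state the result.

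\subsection{Context: The Problem and the Model}
\noindent\textbf{Problem Definition---Spanners:} All graphs are simple, undirected and unweighted. A subgraph $H$ of $G$ is a \emph{$(2k-1)$-spanner} if $\dist_H(u,v)\le(2k-1)\dist_G(u,v)$ for all $u,v$. It is enough to verify this when $uv$ is an edge. Such a subgraph with $O(n^{1+1/k})$ edges always exists~\cite{ADDJS93}, where $n$ is the number of vertices.

\paragraph{Batch-Dynamic Parallel Algorithms} We use the CRCW PRAM with $O(\log n)$-bit words. \emph{Work} counts all operations, and \emph{depth} counts parallel steps. A \emph{batch} is a set of edges, each to be inserted or deleted. The adversary is \emph{oblivious}: it fixes all batches before the algorithm makes any random choice. The \emph{recourse} of a batch is the number of edges that enter or leave the spanner.

\subsection{State of the Art and Related Work}
\noindent\textbf{Static Parallel Algorithms:} In the clustering of Miller, Peng and Xu~\cite{MPX13}, every vertex draws an exponentially distributed shift, and each vertex joins the center that minimizes distance minus shift. Miller, Peng, Vladu and Xu~\cite{MPVX15} built spanners from it, and Elkin and Neiman~\cite{EN19} obtained stretch $2k-1$ with $O(n^{1+1/k})$ expected edges. Forster, Gr\"osbacher and de Vos~\cite{FGV21} made the stretch hold with certainty, using capped shifts and tie-breaking by vertex names. The spanner we maintain is this construction in multiplicative notation, with a slightly different distribution of shifts.

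\paragraph{Dynamic Sequential Algorithms} Baswana, Khurana and Sarkar~\cite{BKS12} achieved polylogarithmic amortized update time. They reduce to the deletions-only case by the method of Bentley and Saxe~\cite{BS80}, as we also do. Forster and Goranci~\cite{FG19} maintained the random-shift clustering with an Even--Shiloach tree~\cite{ES81}. They obtained expected size $O(n^{1+1/k}\log n)$ and expected amortized time $O(k\log^2 n)$. For deterministic algorithms, with different tradeoffs, see Chuzhoy and Parter~\cite{CP26}.

\paragraph{Batch-Dynamic Parallel Algorithms} The algorithm of Ghaffari and Koo~\cite{GK25} follows the outline of~\cite{FG19}. These two papers are the closest to ours. Both bound the cluster changes of a vertex separately on each of $O(k)$ distance levels, for a total of $O(k\log n)$.

\subsection{Our Results}
\begin{theorem}[\textbf{Parallel Batch-Dynamic Spanners}]\label{thm:main}
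Let $k\ge1$ be an integer, and let $G$ be a graph with $n$ vertices and initially $m$ edges, updated in batches by an oblivious adversary. A randomized parallel data structure maintains a $(2k-1)$-spanner $H$ of $G$, with the following interface:
\begin{itemize}
\item The initialization outputs $H$, which has $O(n^{1+1/k})$ edges in expectation.
\item Each batch outputs the sets $\delta H_{ins}$ and $\delta H_{del}$ of edges that entered and left $H$. After the batch, $H$ has $O(n^{1+1/k}\log n)$ edges in expectation.
\end{itemize}
Its costs are as follows:
\begin{itemize}
\item The initialization takes $O(m\log n)$ expected work.
\item The expected amortized work and recourse are $O(\log^2 n)$ per edge. Precisely, over any initial sequence of batches with $q$ edge updates in all, the expected total work and recourse are $O(m\log n+q\log^2 n)$.
\item The initialization and each batch have depth $O(\min\{k,\log n\}\cdot\log n)$ with high probability.
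\end{itemize}
The stretch guarantee holds for every outcome of the random choices.
\end{theorem}

This implies Theorem~1.1 of~\cite{GK25}. That theorem has the same size bounds and initialization work, initialization depth $O(\log^2 n)$, and the bound $O(k\log^2 n)$ on amortized work, amortized recourse and depth per batch. Its amortization is over all edges, including the initial ones; in our bound the initial edges cost no more than the initialization itself. On one processor, Theorem~\ref{thm:main} also removes the factor $k$ from the update time of~\cite{FG19}. We do not treat the extensions in~\cite{GK25} to sparse spanners, bundles and sparsifiers.

\paragraph{The Approach} Every vertex $u$ draws a random rank $r_u$. The label of $v$ is the minimum of $r_u\,t^{\dist(u,v)}$ over all $u$, where $t\approx n^{1/k}$. After a deletion, we repeat the Bellman--Ford update starting from the old labels. This looks wasteful, since a label may pass through many wrong values. However, even a wrong label has the form $\min_u r_u/w_u$, for weights $w_u$ that do not depend on the ranks and never increase. The probability that the label changes in a round is at most a constant times the fraction of the total weight lost in that round. The total weight stays between $1$ and $n$, so these probabilities sum to $O(\log n)$. We can therefore afford to scan all edges of a vertex whenever its label changes.

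The telescoping sum is borrowed from online learning. It is the weighted-majority argument~\cite{LW94}, which Geulen, V\"ocking and Winkler~\cite{GVW10} use to bound the number of switches between experts. What we add is its application to random-shift labels, including all intermediate ones.

\section{Preliminaries}
\noindent\textbf{Parameters:} Logarithms are binary, except for $\ln$. By adding isolated vertices, we assume that $n\ge2$ is a power of two. We also assume $k\le\log n$. A larger $k$ can be replaced by $\log n$, which lowers the stretch and gives $n^{1/k}=2$. We set $t=2^{\lfloor(\log n)/k\rfloor+1}$, so that
\[
2\le t\le 2n^{1/k}\qquad\text{and}\qquad t^k>n.
\]

\paragraph{Arrays} Prefix sums, filtering and minima on $b$ items take $O(b)$ work and $O(\log b)$ depth. \emph{Semisorting} groups $b$ items by key in $O(b)$ expected work and $O(\log b)$ depth, with failure probability polynomially small in $b$~\cite{GSSB15}. If it overruns, we switch to a deterministic parallel sort~\cite{Col88}; see also~\cite{BBD26}. The expected work stays $O(b)$, and the depth is then always $O(\log n)$ for $b\le n^{O(1)}$.

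\paragraph{Hash Tables} Like~\cite{GK25}, we use the parallel hash table of~\cite{GMV91}. We need only that a batch of $b$ insertions, deletions or lookups takes $O(b)$ expected amortized work, and $O(\log n)$ depth with high probability. The keys we supply never depend on the table's own randomness.

\section{Spanners}
This section proves Theorem~\ref{thm:main}. It relies on no outside result other than the primitives above.

\subsection{Data Structures}
The only data structure we need is a standard one. It stores items with keys. The items with a given key form a \emph{bucket}, and each nonempty bucket has a \emph{representative}.

\begin{lemma}\label{lem:bucket}
One can insert $b$ items, remove $b$ items given by pointers, or test $b$ buckets for emptiness, in $O(b)$ expected amortized work and with high probability $O(\log n)$ depth. An update also reports the $O(b)$ items that become or cease to be representatives.
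\end{lemma}
\begin{proof}
Store each bucket as an array, located through a hash table and enlarged by doubling. Each item knows its position, and the first item is the representative. For an update, semisort the items by key and treat the buckets in parallel. Inserted items are appended. If a bucket loses $j$ items, the survivors in its last $j$ positions are exactly as many as the holes before those positions. Match them by prefix sums and move the survivors into the holes. Finally, compare the old and new first item of each updated bucket.
\end{proof}

\subsection{Maintaining Shifted Distances}\label{sec:labels}
In this subsection and the next, the graph starts with $m\ge 1$ edges and undergoes only deletions. Let $V$ be the set of endpoints of the initial edges, so $|V|\le\min\{n,2m\}$. We write $N(v)$ and $\dist$ for neighborhoods and distances in the current graph.

A \emph{label} is a pair $(a,c)$ of a positive integer \emph{value} $a$ and a \emph{center} $c\in V$. Labels are compared lexicographically. We scale them by $t\cdot(a,c)=(ta,c)$, which preserves their order, and we regard $t^\infty\cdot(a,c)$ as larger than every label. Algorithm~\ref{alg:labels} maintains a label $\ell(v)$ for each vertex. A \emph{round} replaces all labels simultaneously according to
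\begin{equation}\label{eq:round}
\ell(v)\ \gets\ \min\bigl(\{\rho(v)\}\cup\{t\cdot\ell(x):x\in N(v)\}\bigr),
\end{equation}
where $\rho(v)$ is a random label chosen at the start.

\begin{algorithm}[ht]
\caption{Maintaining the labels}\label{alg:labels}
\begin{algorithmic}[1]
\Procedure{Initialize}{}
\State For each $u\in V$, draw $r_u\in\{1,\dots,n\}$ uniformly and independently; set $\rho(u)=(r_u,u)$.
\State Give every vertex the label $\min_{u\in V}\rho(u)$, and run $k$ rounds.
\EndProcedure
\Procedure{Delete}{$F$}
\State Remove the edges of $F$, and run $k$ rounds.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:labels}
Algorithm~\ref{alg:labels} has the following properties for every vertex $v$.
\begin{enumerate}
\item[(a)] No round decreases $\ell(v)$.
\item[(b)] At the end of each procedure, $\ell(v)=\min_{u\in V}t^{\dist(u,v)}\rho(u)$.
\item[(c)] Over the whole execution, the expected number of rounds that change $\ell(v)$ is at most $2e^2\ln n$.
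\end{enumerate}
\end{lemma}

The proof uses the following estimate. It is an approximate form of the familiar fact that, among independent exponential clocks, each rings first with probability proportional to its rate.

\begin{lemma}\label{lem:race}
Fix weights $w_u\in[0,1]$ for $u\in V$, at least one of which equals $1$. Let $W=\sum_u w_u$ and $L=\min_u r_u/w_u$, where $r_u/0=\infty$. For every $u\in V$ and $\theta\ge1$,
\[
\Pr[\,r_u/w_u\le\theta L\,]\ \le\ e^2\theta\,w_u/W.
\]
\end{lemma}
\begin{proof}
Let $M=\min(\{n\}\cup\{r_z/w_z:z\ne u\})$. Since some weight is $1$, we have $L\le n$ and hence $L\le M$. As $M$ is independent of $r_u$, the probability in question is at most
\[
\Pr[r_u\le\theta w_uM]\ \le\ \theta w_u\,\E[M]/n .
\]
For $0\le y<n$ we have $\sum_{z\ne u}\lfloor yw_z\rfloor\ge y(W-w_u)-n\ge yW-2n$. Therefore
\[
\Pr[M>y]=\prod_{z\ne u}\Bigl(1-\frac{\lfloor yw_z\rfloor}{n}\Bigr)\le e^{2-yW/n}.
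\]
Integrating over $y$ gives $\E[M]\le e^2n/W$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
Number the rounds of the whole execution $s=1,2,\dots$. Let $N_s(v)$ be the neighborhood of $v$ during round $s$. Let $\ell_s$ be the labels after that round, and $\ell_0$ the starting labels. For the analysis only, define $D_0(u,v)=0$ for all $u,v$, and for $s\ge1$,
\[
D_s(v,v)=0,\qquad D_s(u,v)=1+\min_{x\in N_s(v)}D_{s-1}(u,x)\quad(u\ne v),
\]
where an empty minimum is $\infty$. These numbers are determined by the deletions and \emph{do not depend on the ranks}. For all $s\ge0$,
\begin{equation}\label{eq:form}
\ell_s(v)=\min_{u\in V}\ t^{D_s(u,v)}\rho(u).
\end{equation}
Indeed, this holds for $s=0$. For the inductive step, substitute it into~\eqref{eq:round} and exchange the minima over $x$ and $u$. The terms with $u=v$ that come from neighbors exceed $\rho(v)$ and can be dropped.

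\emph{(a)} We have $D_0\le D_1$ and $N_{s+1}(v)\subseteq N_s(v)$. Induction gives $D_s\le D_{s+1}$ entrywise, so $\ell_s(v)\le\ell_{s+1}(v)$ by~\eqref{eq:form}.

\emph{(b)} After $j$ rounds on the same graph, $\min\{D(u,v),j\}=\min\{\dist(u,v),j\}$ for all $u,v$. This is trivial for $j=0$, and follows by induction because $\dist$ satisfies the same recurrence as $D$. Take $j=k$. A term with exponent at least $k$ has value at least $t^k>n\ge r_v$, so it loses to the term $\rho(v)$. Thus replacing $D$ by $\dist$ does not change the minimum in~\eqref{eq:form}.

\emph{(c)} Fix $v$, and put $w^s_u=t^{-D_s(u,v)}$ and $W_s=\sum_u w^s_u$. Since $w^s_v=1$, we have $1\le W_s\le n$. Let $A_s=\{u:D_{s+1}(u,v)>D_s(u,v)\}$. Round $s+1$ divides the weight of each $u\in A_s$ by at least $t\ge2$ and leaves the other weights alone. Hence $\sum_{u\in A_s}w^s_u\le2(W_s-W_{s+1})$.

If $\ell_{s+1}(v)\ne\ell_s(v)$, then the center of $\ell_s(v)$ lies in $A_s$. Otherwise its term in~\eqref{eq:form} would be unchanged and would still be the smallest. This center minimizes $r_u/w^s_u$. So Lemma~\ref{lem:race} with $\theta=1$ gives
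\[
\Pr[\ell_{s+1}(v)\ne\ell_s(v)]\ \le\ e^2\sum_{u\in A_s}\frac{w^s_u}{W_s}\ \le\ 2e^2\Bigl(1-\frac{W_{s+1}}{W_s}\Bigr)\ \le\ 2e^2\ln\frac{W_s}{W_{s+1}}.
\]
The sum over $s$ telescopes to at most $2e^2\ln n$.
\end{proof}

\subsection{Decremental $(2k-1)$-Spanners}
We now prove the deletions-only version of the theorem.

\begin{lemma}\label{lem:decremental}
Under batches of deletions from an oblivious adversary, one can maintain a $(2k-1)$-spanner of expected size $O(n^{1+1/k})$ and report its changes. The initialization and all batches together take $O(m\log n)$ expected work. Each of them has depth $O(k\log n)$ with high probability.
\end{lemma}

For a vertex $v$ and a label $\lambda$, let $B(v,\lambda)=\{x\in N(v):\ell(x)=\lambda\}$. At the end of each procedure of Algorithm~\ref{alg:labels}, the spanner is given by a single rule:
\begin{quote}
For every $v$ and every $\lambda<\ell(v)$ with $B(v,\lambda)\ne\emptyset$, put in $H$ one edge from $v$ to $B(v,\lambda)$.
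\end{quote}

\begin{lemma}\label{lem:spanner}
However these edges are chosen, $H$ is a $(2k-1)$-spanner and $\E|H|\le 2e^2n^{1+1/k}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:labels}(b), a vertex $v$ whose label has center $c$ satisfies $\ell(v)=t^{\dist(c,v)}\rho(c)$. Also, $\ell(v)\le t\cdot\ell(x)$ for every edge $vx$.

\emph{Stretch.} Let $\ell(v)=t^j\rho(c)$, so that $j=\dist(c,v)$. As $\ell(v)\le\rho(v)$, we have $t^j\le n<t^k$, and so $j\le k-1$. We show by induction on $j$ that $H$ has a path of length $j$ from $v$ to $c$. If $j=0$, then $v=c$. Otherwise, let $x$ follow $v$ on a shortest path to $c$. Then $\ell(x)\le t^{j-1}\rho(c)$ and $t\cdot\ell(x)\ge t^j\rho(c)$, so $\ell(x)=t^{j-1}\rho(c)<\ell(v)$. The rule therefore joins $v$ to some vertex with label $t^{j-1}\rho(c)$, and the induction hypothesis applies to that vertex.

Consequently, two vertices with the same label are within distance $2k-2$ in $H$. Now consider an edge $vx$ with $\ell(x)<\ell(v)$. The rule joins $v$ to a vertex with the same label as $x$, so $\dist_H(v,x)\le2k-1$.

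\emph{Size.} Fix $v$ and let $w_u=t^{-\dist(u,v)}$. Then the value of $\ell(v)$ is $L=\min_u r_u/w_u$. Suppose that $x\in B(v,\lambda)$ with $\lambda<\ell(v)$, and let $c$ be the center of $\lambda$. We have
\[
t^{\dist(c,x)}\rho(c)=\lambda<\ell(v)\le t^{\dist(c,v)}\rho(c),
\]
so $\dist(c,x)=\dist(c,v)-1$. Hence $c$ determines $\lambda$. Moreover, $r_c/w_c$ is $t$ times the value of $\lambda$, which is at most $tL$. So $v$ selects at most $|\{c:r_c/w_c\le tL\}|$ edges. By Lemma~\ref{lem:race} with $\theta=t$, this number has expectation at most $e^2t\le2e^2n^{1/k}$.
\end{proof}

It remains to run a round without visiting the vertices whose labels stay the same. As in~\cite{ES81}, we check whether a label is still justified by some neighbor. Call $v$ \emph{supported} if $\ell(v)=\rho(v)$, or if $\ell(v)=t\cdot\ell(x)$ for some $x\in N(v)$. A round cannot increase the label of a supported vertex, so by Lemma~\ref{lem:labels}(a) it leaves that label unchanged. For an unsupported vertex, no term of~\eqref{eq:round} equals the old label. Thus \emph{a round changes exactly the labels of the unsupported vertices}.

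We store the sets $B(v,\lambda)$ using Lemma~\ref{lem:bucket}. Each current edge $vx$ has an item $(v,x)$ with key $(v,\ell(x))$ and an item $(x,v)$ with key $(x,\ell(v))$. The representatives give the edges of $H$. The same buckets tell us whether $v$ is supported, by one lookup of $B(v,\ell(v)/t)$; this set is empty if $t$ does not divide the value of $\ell(v)$.

We also keep a list $Q$ of vertices to be checked, initially all of $V$. Deleting an edge marks it as deleted, removes its two items, and adds both endpoints to $Q$. Algorithm~\ref{alg:round} implements a round.

\begin{algorithm}[ht]
\caption{One round; each line is executed in parallel}\label{alg:round}
\begin{algorithmic}[1]
\State Let $U$ be the set of unsupported vertices in $Q$, and empty $Q$.
\State For each $v\in U$, evaluate~\eqref{eq:round} by scanning its initial adjacency array, skipping deleted edges.
\State Store the new labels of the vertices in $U$.
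\State For each $v\in U$ and $x\in N(v)$, move the item $(x,v)$ to the key $(x,\ell(v))$ and add $x$ to $Q$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:decremental}]
Algorithm~\ref{alg:round} computes~\eqref{eq:round} correctly provided that the following holds.

\paragraph{Invariant A} When a round begins, every unsupported vertex is in $Q$.

\medskip\noindent
This is true for the first round. Suppose that round $s$ was computed correctly and that $v$ is unsupported when round $s+1$ begins. Then $\ell_s(v)\ne\rho(v)$, so $\ell_s(v)=t\cdot\ell_{s-1}(x)$ for some $x\in N_s(v)$. Since $x$ does not support $v$ now, either its label changed in round $s$, or the edge $vx$ was deleted after that round. In both cases $v$ was added to $Q$. This proves the invariant, and Lemma~\ref{lem:spanner} gives the stretch and the size.

Next we bound the costs. Building the adjacency arrays and the first buckets takes $O(m)$ expected work and $O(\log n)$ depth by semisorting. Let $d_v$ be the initial degree of $v$, and $C_v$ the total number of changes of $\ell(v)$. A round takes $O(1+|Q|+\sum_{v\in U}d_v)$ expected amortized work, and $O(\log n)$ depth with high probability. In total, at most $|V|+2m+\sum_v C_vd_v$ entries are added to $Q$. There are at most $k(m+1)$ rounds, since we may ignore empty batches. By Lemma~\ref{lem:labels}(c), the expected total work is
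\[
O\Bigl(km+\sum_{v\in V}\E[C_v]\,d_v\Bigr)=O(m\log n).
\]
Each procedure runs $k$ rounds, so its depth is $O(k\log n)$.

Finally, we report the changes. An edge $vx$ with $\ell(x)<\ell(v)$ is in $H$ exactly when the item $(v,x)$ is a representative, and an edge with equal labels is not in $H$. We log an edge when it is created or deleted, when an endpoint changes its label, and when one of its items becomes or ceases to be a representative. No other event affects its membership in $H$. At the end of a procedure, we remove duplicates from the log, test each logged edge in constant time, and compare with a bit storing its previous membership. This increases the work and depth by only a constant factor.
\end{proof}

\subsection{Fully-Dynamic $(2k-1)$-Spanners}
We handle insertions with the logarithmic method~\cite{BS80,BKS12}, in a form suited to batches.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
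Let $h=2\log n$. We partition the current edges into parts $E_*,E_0,E_1,\dots,E_h$. The part $E_*$ holds the initial edges that have never been deleted, and the other parts start empty. Each nonempty part has its own instance of Lemma~\ref{lem:decremental}, and $H$ is the union of their spanners. Every edge is spanned within its own part, so $H$ is a $(2k-1)$-spanner. A hash table locates each edge, and lets us discard insertions of present edges and deletions of absent ones. We keep the following invariant.

\paragraph{Invariant B} For $0\le j\le h$, the instance of $E_j$ was built on at most $2^j$ edges.

\medskip\noindent
Given a batch, we first group its deletions by part and pass them to the instances in parallel. Then, if its set $I$ of insertions is nonempty, we find the smallest $j$ such that
\[
|I|+|E_0|+\dots+|E_j|\le2^j.
\]
Such a $j$ exists because the graph has at most $n^2=2^h$ edges. We move all of $I\cup E_0\cup\dots\cup E_j$ into $E_j$, discard the instances of these parts, and build a new instance for $E_j$ with fresh randomness. We obtain $\delta H_{ins}$ and $\delta H_{del}$ by comparing membership in $H$ before and after the batch, for the edges reported by the instances and the edges of the new $E_j$.

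The partition is determined by the updates alone. Hence each instance faces an oblivious adversary, and Lemma~\ref{lem:decremental} applies to it. There is one instance initially and at most $h+2$ later, which gives both size bounds. A batch consists of one parallel deletion step, at most one initialization, and $O(\log n)$ further depth. Its depth is therefore $O(k\log n)$ with high probability.

The instance of $E_*$ takes $O(m\log n)$ expected work over its lifetime, including the initialization. Now consider a rebuild of $E_j$. By Invariant~B, collecting the edges takes $O(2^j)$ work, and the new instance takes $O(2^j\log n)$ expected work over its lifetime. Just before the rebuild,
\[
|I|+|E_0|+\dots+|E_{j-1}|>2^{j-1}.
\]
This follows from the minimality of $j$ if $j\ge1$, and from $I\ne\emptyset$ if $j=0$. So the rebuild is paid for by charging $O(\log n)$ to each of these edges. Each of them is either newly inserted or moves to a part with a larger index. Indices never decrease while an edge is present, so each insertion is charged at most $h+1$ times.

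Locating edges and finding $j$ add $O(\log n)$ expected amortized work per update. The expected total work for $q$ updates is thus $O(m\log n+q\log^2 n)$. The recourse is at most the work, since every change to $H$ is written out.
\end{proof}

\end{document}
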